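\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={14cm,21cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bk}[1]{\langle#1\rangle}
\newcommand{\normsup}[1]{\|#1\|_{\infty}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[The finite-volume Aizenman--Higuchi theorem]{The Finite-Volume
Aizenman--Higuchi Theorem via Massive Harmonic Functions}
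\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coquille and Velenik proved that, for the two-dimensional Ising model below the
critical temperature in a box of size $n$ with an arbitrary boundary condition, the
spins in a central box of size $n^\xi$ are distributed as a mixture of the two pure
phases, up to an error $n^{-\delta}$ for any $\delta<1/2-\xi$. We give a short proof of
this theorem, with a slightly smaller error. It involves no analysis of individual
interfaces and no Ornstein--Zernike theory for the Ising model. The energy of an edge is
the diagonal value of a kernel satisfying a massive Laplace equation in each variable,
and the exponent $1/2$ comes from Stirling's formula.
\end{abstract}

\keywords{Ising model -- Gibbs states -- massive harmonic functions}

\maketitle

\section{Introduction and results}

Let $\Omega=\{-1,1\}^{\bbZ^2}$. Given a finite set $\Lambda\subset\bbZ^2$, a
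\textsf{boundary condition} $\omega\in\Omega$ and an \textsf{inverse temperature}
$\beta$, the nearest-neighbor Ising measure $\mu^\omega_\Lambda$ is carried by the
configurations that agree with $\omega$ off $\Lambda$, and
\[
\mu^\omega_\Lambda(\sigma)\propto
\exp\Bigl(\beta\sum_{\{x,y\}\cap\Lambda\neq\varnothing,\ x\sim y}\sigma_x\sigma_y\Bigr).
\]
The constant boundary conditions give $\mu^\pm_\Lambda$, whose limits as
$\Lambda\nearrow\bbZ^2$ are the \textsf{pure phases} $\mu^\pm$. The corresponding
expectations are written $\bk{\cdot}^\omega_\Lambda$, $\bk{\cdot}^\pm_\Lambda$ and
$\bk{\cdot}^\pm$. Let $\calF_A$ be the $\sigma$-algebra generated by the spins in $A$.
The set $\calG_\beta$ of \textsf{infinite-volume Gibbs measures} consists of the
probability measures $\mu$ such that
$\mu(\cdot\,|\,\calF_{\Lambda^{\mathrm c}})(\omega)=\mu^\omega_\Lambda$ almost surely,
for every finite $\Lambda$. The two pure phases differ exactly when $\beta>\betac$, where
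$\sinh2\betac=1$~\cite{Ons44,Gri06}.

Following work of Messager and Miracle-Sol\'e~\cite{MM75} and Russo~\cite{Rus79},
Aizenman~\cite{Aiz80} and Higuchi~\cite{Hig81} showed that every element of
$\calG_\beta$ is a mixture of $\mu^+$ and $\mu^-$. Georgii and Higuchi~\cite{GH00}
streamlined the argument, and Glazman and Manolescu~\cite{GM23} proved the analogous
result for Potts models. These proofs are carried out in infinite volume and give no
rate.

The quantitative theorem is due to Coquille and Velenik~\cite{CV12}. They show first that
at most one interface comes near the center of a large box, and then that this interface
is unlikely to hit a small box. For this they need the random-line representation and
the sharp triangle inequality for the surface tension~\cite{PV99}, as well as
Ornstein--Zernike asymptotics, both in the plane~\cite{CIV03} and in finite
domains~\cite{GI05}. The extension to Potts models by Coquille, Duminil-Copin, Ioffe and
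Velenik~\cite{CDIV14} also rests on Ornstein--Zernike theory. We know of no other
quantitative proof.

\medskip
The purpose of this note is to prove the theorem of~\cite{CV12} without these tools. The
argument has three features.
\begin{itemize}
\item It estimates a single number, the energy $\bk{\sigma_x\sigma_y}^\omega_\Lambda$ of
an edge. The rest follows from a monotone coupling.
\item All boundary conditions are treated alike. We never need to know how many
interfaces there are, or which boundary points they join.
\item Apart from textbook facts (the FKG inequality, the Markov property and the value of
$\betac$), the only result quoted about the model is that subcritical random-cluster
clusters have an exponential volume tail, see~\eqref{eq:tail}.
\end{itemize}
The price is that we use the anticommuting operators behind the exact solution, although
nothing has to be diagonalized. The proof is thus specific to the Ising model, whereas
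the method of~\cite{CV12} is not.

Several ingredients are classical. The operators are those of Kaufman~\cite{Kau49} and
Schultz, Mattis and Lieb~\cite{SML64}, that is, the order--disorder pairs of Kadanoff and
Ceva~\cite{KC71}. Beffara and Duminil-Copin~\cite{BDC12} used the massive harmonicity of
fermionic observables to compare Ising correlations with a killed random walk; see also
Lis~\cite{Lis14}. Hongler and Smirnov~\cite{HS13} obtained the critical energy density
from the diagonal of such an observable. The idea that the energy controls the Gibbs
states goes back to Lebowitz~\cite{Leb77}, and our last step, conditioning on a
monochromatic circuit, is the one in~\cite{CV12}. What we believe to be new is
Proposition~\ref{prop:energy} and its proof, in which the massive Laplace equation is
used in both variables and played against the a priori bound of Lemma~\ref{lem:sum}.

\medskip
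Set $\Lambda_r=[-r,r]^2\cap\bbZ^2$. From now on $\beta>\betac$ is fixed. The letters $C$
and $\kappa$ denote positive constants that depend only on $\beta$ and may change from
line to line, and $O_\beta(R)$ is a quantity of modulus at most $CR$.

\begin{theorem}[Coquille--Velenik]\label{thm:main}
Let $\beta>\betac$, $\xi<1/2$ and $0<\delta<1/2-\xi$. There is
$n_0=n_0(\beta,\xi,\delta)$ with the following property. For every $n>n_0$ and
$\omega\in\Omega$, one can find $\alpha^{n,\omega}\in[0,1]$ such that every
$\calF_{\Lambda_{n^\xi}}$-measurable function $f$ satisfies
\[
\bk{f}^\omega_{\Lambda_n}=\alpha^{n,\omega}\bk{f}^++(1-\alpha^{n,\omega})\bk{f}^-
+O_\beta\bigl(\normsup{f}\,n^{-\delta}\bigr).
\]
\end{theorem}

For $0\le\xi<1/2$, we obtain this with the smaller error
$O_\beta\bigl(\normsup{f}\,(n^\xi+\log n)\,n^{-1/2}\log n\bigr)$. The infinite-volume
statement follows.

\begin{corollary}[Aizenman--Higuchi]\label{cor:AH}
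If $\beta>\betac$, then
$\calG_\beta=\{\alpha\mu^++(1-\alpha)\mu^-:0\le\alpha\le1\}$.
\end{corollary}

\section{Remarks and open problems}

\paragraph{\bf Other domains}
If $\Lambda\supset\Lambda_n$, the restriction of $\mu^\omega_\Lambda$ to $\Lambda_n$ is
an average of measures $\mu^{\omega'}_{\Lambda_n}$. Since our bounds are uniform in the
boundary condition, they hold in $\Lambda$ too.

\paragraph{\bf The size of the error}
It is shown in~\cite{CV12} that the error can be of order $n^{-1/2}$ for a fixed local
function. Our estimate for the energy is of this order. The logarithms appear only when
we pass from one edge to a whole box, and we have not tried to remove them.

\paragraph{\bf Other models}
Lemma~\ref{lem:sum} uses only positive association, the Markov property and exponential
decay. We know of no counterpart of Lemma~\ref{lem:kernel} for Potts models with $q\ge3$
states. It would be interesting to prove Proposition~\ref{prop:energy} for them without
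Ornstein--Zernike theory.

\section{Proof of the main result}\label{sec:proof}

There are two steps. We show that the boundary condition changes the energy of a central
edge by $O_\beta(n^{-1/2})$ (Sections~\ref{sec:kernel}--\ref{sec:energy}). We then deduce
that the center of the box is very likely to be surrounded by a monochromatic circuit
(Section~\ref{sec:end}). The standard facts that we need are gathered in
Appendix~\ref{app}; the notation of Section~\ref{app:fk} is used throughout.

Put
\[
t=e^{-2\beta},\qquad s=\sinh2\beta,\qquad c=\cosh2\beta,\qquad
\lambda=\frac{2s}{c^2}=\frac{2s}{1+s^2}.
\]
As $\beta>\betac$, we have $s>1$ and so $\lambda<1$. With $(Y_k)$ the simple random walk
started at $0$, the \textsf{massive Laplacian} and its \textsf{Green function} are
\[
Lh(x)=h(x)-\frac\lambda4\sum_{x'\sim x}h(x'),\qquad
g(x)=\sum_{k\ge0}\lambda^k\,\bbP(Y_k=x).
\]
The function $g$ is even and bounded, and $Lg(x)=\delta_{x,0}$.

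The contours of a configuration in $\Lambda_n$ form a set of dual edges whose set $B$ of
odd-degree vertices is determined by $\omega$. Let $Z(A)$ be the sum of $t^{|\gamma|}$
over the sets $\gamma$ of dual edges whose set of odd-degree vertices is $A$. For
$x,y\in\Lambda_n$, write $x^\star=x+(\frac12,\frac12)$ and
\[
R^\omega(x,y)=\frac{Z\bigl(B\sd\{x^\star\}\sd\{y^\star\}\bigr)}{Z(B)}.
\]
For $\omega\equiv1$, we have $B=\varnothing$ and we write $R^+$. Below, $n$ is large.

\subsection{The energy is the diagonal of a massive harmonic kernel}\label{sec:kernel}

\begin{lemma}\label{lem:kernel}
For every $\omega$, there is a function
$F^\omega:\Lambda_{n-1}\times\Lambda_{n-1}\to\bbR$ such that
\begin{enumerate}
\item[(i)] $F^\omega(x,x)=\bk{\sigma_x\sigma_{x+e_1}}^\omega_{\Lambda_n}$;
\item[(ii)] $|F^\omega(x,y)|\le R^\omega(x,y)$;
\item[(iii)] $L_xF^\omega(x,y)=L_yF^\omega(x,y)
=\frac1c\,(s\,\delta_{x,y}-\delta_{x+e_1,y})$ for $x,y\in\Lambda_{n-2}$.
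\end{enumerate}
\end{lemma}

The point of (iii) is that its right-hand side does not depend on $\omega$.

\begin{proof}
\emph{Transfer matrices.} Consider the vector space whose basis vectors $|\eta\rangle$
are the rows of spins $\eta=(\eta_j)_{|j|\le n+1}$. Let $S_j$ be multiplication by
$\eta_j$, let $X_j$ flip $\eta_j$, and set
\[
V=\exp\Bigl(\beta\sum_{j=-n-1}^{n}S_jS_{j+1}\Bigr),\qquad
W=\prod_{|j|\le n}(1+tX_j),\qquad T_k=VWD_k.
\]
Here $D_k$ is the product of the $X_j$ with $j=\pm(n+1)$ and
$\omega_{(j,k-1)}\ne\omega_{(j,k)}$. Thus $T_k$ leads from row $k-1$ to row $k$: $D_k$
updates the two boundary spins, $W$ weighs the vertical edges and $V$ the horizontal
ones. Let $U_k=T_k\cdots T_{-n}$, and let $\omega^k$ be the $k$th row of $\omega$. For a
matrix $O$, define
\[
[O]=\frac{\langle\omega^{n+1}|\,U_{n+1}\,O\,|\omega^{-n-1}\rangle}
{\langle\omega^{n+1}|\,U_{n+1}\,|\omega^{-n-1}\rangle}.
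\]
Up to a constant factor, the denominator is the partition function of
$\mu^\omega_{\Lambda_n}$.

For $|j|\le n-1$, let
\[
P_j=X_{-n-1}X_{-n}\cdots X_j,\qquad a_j=P_jS_{j+1},\qquad b_j=P_jS_j.
\]
The matrix $P_j$ anticommutes with $S_i$ if $i\le j$, and commutes with it otherwise.
Hence, with $\{u,v\}=uv+vu$,
\begin{equation}\label{eq:car}
\{a_i,a_j\}=2\delta_{i,j},\qquad\{b_i,b_j\}=-2\delta_{i,j},\qquad\{a_i,b_j\}=0.
\end{equation}
For $x=(j,k)\in\Lambda_{n-1}$, put $a(x)=U_k^{-1}a_jU_k$ and $b(x)=U_k^{-1}b_jU_k$.
Within each row, these matrices also satisfy~\eqref{eq:car}. We can therefore define,
consistently when $x_2=y_2$,
\[
F^\omega(x,y)=
\begin{cases}
\phantom{-}[a(x)b(y)]&\text{if }x_2\ge y_2,\\
-[b(y)a(x)]&\text{if }x_2\le y_2.
\end{cases}
\]
Claim (i) holds because $a_jb_j=S_jS_{j+1}$.

\smallskip
\emph{Proof of} (ii). Let $x=(j,k)$ and $y=(i,l)$ with $k\ge l$; the other case is the
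same. The numerator of $F^\omega(x,y)$ is
\[
\langle\omega^{n+1}|\,T_{n+1}\cdots T_{k+1}\;a_j\;T_k\cdots T_{l+1}\;b_i\;
T_l\cdots T_{-n}\,|\omega^{-n-1}\rangle.
\]
The matrices $T$ and $P$ have nonnegative entries, and the matrices $S$ are diagonal with
entries $\pm1$. So we get an upper bound on the modulus by replacing $a_j,b_i$ with
$P_j,P_i$. Inserting $P_i$ and $P_j$ reverses the couplings of the vertical edges crossed
by the horizontal rays going left from $y^\star$ and from $x^\star$. It also flips the
left boundary spins in rows $l+1,\dots,k$, which amounts to reversing the couplings
between these spins and $\Lambda_n$. Altogether, the couplings are reversed across the
dual path $\pi$ that goes left from $y^\star$, up the side of the box, and right to
$x^\star$ (edges being counted modulo $2$). Therefore
\[
|F^\omega(x,y)|\le
\frac{\sum_{\gamma:\,\partial\gamma=B}t^{|\gamma\sd\pi|}}{Z(B)}=R^\omega(x,y).
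\]

\smallskip
\emph{Proof of} (iii). Among the matrices $S_iS_{i+1}$ and $X_i$, $a_j$ anticommutes with
$S_jS_{j+1}$ and $X_{j+1}$, $b_j$ anticommutes with $S_jS_{j+1}$ and $X_j$, and all other
pairs commute. In particular $D_k$ commutes with every $a_j$ and $b_j$. Moreover,
\[
S_jS_{j+1}a_j=-b_j,\qquad S_jS_{j+1}b_j=-a_j,\qquad
X_{j+1}a_j=b_{j+1},\qquad X_jb_j=a_{j-1}.
\]
Since $e^{\mp2\beta S_jS_{j+1}}=c\mp sS_jS_{j+1}$ and
$(1\pm tX_j)^{-1}(1\mp tX_j)=(c\mp X_j)/s$, it follows that
\begin{align*}
V^{\mp1}a_jV^{\pm1}&=c\,a_j\pm s\,b_j,&
W^{\mp1}a_jW^{\pm1}&=(c\,a_j\mp b_{j+1})/s,\\
V^{\mp1}b_jV^{\pm1}&=c\,b_j\pm s\,a_j,&
W^{\mp1}b_jW^{\pm1}&=(c\,b_j\mp a_{j-1})/s.
\end{align*}
Composing these conjugations gives, for $x\in\Lambda_{n-2}$,
\begin{equation}\label{eq:rec}
\begin{aligned}
a(x\pm e_2)&=\tfrac{c^2}{s}\,a(x)-a(x\mp e_1)
 \pm\tfrac cs\bigl(s\,b(x)-b(x+e_1)\bigr),\\
b(x\pm e_2)&=\tfrac{c^2}{s}\,b(x)-b(x\pm e_1)
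 \pm\tfrac cs\bigl(s\,a(x)-a(x-e_1)\bigr).
\end{aligned}
\end{equation}
Adding the two choices of sign, and using $\lambda/4=s/(2c^2)$, we get $La=Lb=0$ on
$\Lambda_{n-2}$. This proves (iii) when $x_2\ne y_2$, as one of the two formulas for
$F^\omega$ then covers all the points involved.

When $x_2=y_2$, the first formula covers all the points but one. For $L_x$, the exception
is $F^\omega(x-e_2,y)=[a(x-e_2)b(y)]-[\{a(x-e_2),b(y)\}]$, and for $L_y$ it is
$F^\omega(x,y+e_2)=[a(x)b(y+e_2)]-[\{a(x),b(y+e_2)\}]$. By~\eqref{eq:rec}
and~\eqref{eq:car}, both anticommutators equal
$\frac{2c}s(s\,\delta_{x,y}-\delta_{x+e_1,y})$ times the identity. Multiplying by
$\lambda/4$ gives (iii).
\end{proof}

\subsection{The kernel is small on average}

The next two lemmas together bound the sum of $g(x-y)|F^\omega(x,y)|$ over a central box.

\begin{lemma}\label{lem:lower}
There is $\epsilon=\epsilon(\beta)\in(0,\frac1{16})$ such that, for $n$ large,
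\[
g(x-y)\le C\,R^+(x,y)\qquad\text{for all }x,y\in\Lambda_{2\epsilon n}.
\]
\end{lemma}

\begin{proof}
Let $F^\infty(x,y)=\frac1c\bigl(s\,g(x-y)-g(x+e_1-y)\bigr)$. For $y\in\Lambda_{n-2}$, the
function $h=F^+(\cdot,y)-F^\infty(\cdot,y)$ satisfies $Lh=0$ on $\Lambda_{n-2}$, and
$|h|\le C$ because $|F^+|\le R^+\le1$ by~\eqref{eq:fk}. At each point of $\Lambda_{n-2}$,
$|h|$ is at most $\lambda$ times its maximum over the neighbors. Iterating, we get
$|h|\le C\lambda^{n/2}$ on $\Lambda_{n/3}$. Hence, for $x,y\in\Lambda_{n/4}$,
\begin{align*}
\frac{s^2-1}{c}\,g(x-y)&=s\,F^\infty(x,y)+F^\infty(y,x+e_1)\\
&\le s\,R^+(x,y)+R^+(y,x+e_1)+C\lambda^{n/2}
\le(s+t^{-1})\,R^+(x,y)+C\lambda^{n/2},
\end{align*}
where the last step is~\eqref{eq:toggle}. Choose $\epsilon\in(0,\frac1{16})$ with
$(\lambda/4)^{8\epsilon}>\lambda^{1/2}$. For $x,y\in\Lambda_{2\epsilon n}$, a single
shortest path gives $g(x-y)\ge(\lambda/4)^{8\epsilon n}$. As $s>1$, the term
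$C\lambda^{n/2}$ can be absorbed into the left-hand side when $n$ is large.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $\omega$, we have
$\sum_{x,y\in\Lambda_n}R^+(x,y)\,R^\omega(x,y)\le Cn^2$.
\end{lemma}

\begin{proof}
Let $A=\{x^\star\}\sd\{y^\star\}$, so that
$\calE_A=\{x^\star\leftrightarrow y^\star\}$. Taking symmetric differences shows that
$\calE_A\cap\calE_{B\sd A}\subset\calE_B$. By~\eqref{eq:fk} and the FKG inequality,
\[
R^+(x,y)\,R^\omega(x,y)=\frac{\phi(\calE_A)\,\phi(\calE_{B\sd A})}{\phi(\calE_B)}
\le\frac{\phi(\calE_A\cap\calE_B)}{\phi(\calE_B)}
=\phi^\omega(x^\star\leftrightarrow y^\star).
\]
(This is a one-sided form of the switching lemma of~\cite{GHS70}.) It is thus enough to
prove that $\sum_u\phi^\omega(|\calC_u|)\le Cn^2$, where $u$ runs over the dual vertices.

Let $\calC$ be the union of the clusters of the points of $B$. Under $\phi$, reveal these
clusters one at a time. At each stage, the configuration on the remaining graph has the
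free random-cluster law, so~\eqref{eq:tail} gives
$\phi(e^{\kappa|\calC|})\le C^{|B|}\le e^{Cn}$. Also $\phi(\calE_B)\ge t^{8n+4}$,
by~\eqref{eq:toggle} and~\eqref{eq:fk}. Consequently
\[
\phi^\omega(|\calC|\ge k)\le e^{Cn-\kappa k}\quad\text{for all }k,
\qquad\text{and so}\qquad\phi^\omega(|\calC|^2)\le Cn^2.
\]
The event $\calE_B$ is determined by the revealed clusters. Given these, the remaining
configuration therefore has the free law under $\phi^\omega$ as well, and each
$u\notin\calC$ has a cluster of mean size at most $C$. We conclude since
$\sum_u|\calC_u|\le|\calC|^2+\sum_{u\notin\calC}|\calC_u|$.
\end{proof}

\subsection{The energy hardly depends on the boundary condition}\label{sec:energy}

\begin{proposition}\label{prop:energy}
For all $\omega,\omega'\in\Omega$ and all neighbors $u,v\in\Lambda_{n/2}$,
\[
\bigl|\bk{\sigma_u\sigma_v}^\omega_{\Lambda_n}
-\bk{\sigma_u\sigma_v}^{\omega'}_{\Lambda_n}\bigr|\le Cn^{-1/2}.
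\]
\end{proposition}

\begin{proof}
Each of the two expectations is an average of expectations in the box
$u+\Lambda_{n/2}$, with various boundary conditions. By this and the lattice symmetries,
it suffices to treat $u=0$, $v=e_1$. Let $K=F^\omega-F^{\omega'}$. By
Lemma~\ref{lem:kernel}, we must bound $K(0,0)$, and $L_xK=L_yK=0$ on
$\Lambda_{n-2}\times\Lambda_{n-2}$.

Let $m=\lfloor\epsilon n\rfloor$ and $\calA=\Lambda_{2m}\setminus\Lambda_m$. Suppose that
$Lh=0$ on $\Lambda_{2m}$. For $m<k\le2m$, let $H$ be the first time at which
$\normsup{Y}=k$. Optional stopping gives $h(0)=\bbE[\lambda^Hh(Y_H)]$, so
$|h(0)|\le\sum_{\normsup{x}=k}g(x)|h(x)|$. Averaging over $k$,
\[
|h(0)|\le\frac1m\sum_{x\in\calA}g(x)\,|h(x)|.
\]
We apply this in each variable of $K$. Then we use, in this order,
Lemma~\ref{lem:green}, Lemmas~\ref{lem:lower} and~\ref{lem:kernel}(ii), and
Lemma~\ref{lem:sum}:
\begin{align*}
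|K(0,0)|&\le m^{-2}\sum_{x,y\in\calA}g(x)\,g(y)\,|K(x,y)|\\
&\le Cm^{-5/2}\sum_{x,y\in\calA}g(x-y)\,|K(x,y)|\\
&\le Cm^{-5/2}\sum_{x,y\in\calA}R^+(x,y)
 \bigl(R^\omega(x,y)+R^{\omega'}(x,y)\bigr)\;\le\;Cn^{-1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:AH}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $\xi\ge0$. Let $r=\lfloor n^\xi\rfloor$ and
$\ell=\lceil C_1\log n\rceil$, where $C_1=C_1(\beta)$ is so large that the factors
$e^{-\kappa\ell}$ in~\eqref{eq:circuit} and~\eqref{eq:relax} are at most $n^{-2}$. For
$n$ large, $r+2\ell\le n/2$.

Since $\calE_B$ is increasing, $\phi^\omega$ dominates $\phi$. So there is a coupling of
$\rho^\omega\sim\phi^\omega$ and $\rho^+\sim\phi$ with $\rho^+\subset\rho^\omega$.
By~\eqref{eq:density} and Proposition~\ref{prop:energy}, the dual of any given edge of
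$\Lambda_{n/2}$ lies in $\rho^\omega\setminus\rho^+$ with probability at most
$Cn^{-1/2}$. The event $\calO=\calO(r+\ell,\ell)$ of Section~\ref{app:relax} depends on
at most $C(r+\ell)\ell$ such edges. Together with~\eqref{eq:circuit}, this gives
\[
\phi^\omega(\calO^{\mathrm c})\le\phi(\calO^{\mathrm c})+C(r+\ell)\,\ell\,n^{-1/2}
\le C\varepsilon_n,\qquad\text{where }\varepsilon_n=(r+\log n)\,n^{-1/2}\log n.
\]
Thus, with $\mu^\omega_{\Lambda_n}$-probability at least $1-C\varepsilon_n$, the annulus
$\Lambda_{r+2\ell}\setminus\Lambda_{r+\ell}$ contains a monochromatic circuit around the
origin. Let $p_\pm$ be the probability that there is such a circuit and that the
outermost one has sign $\pm$. The event that a given circuit is the outermost one depends
only on the spins on it and outside it. Conditionally on this event and on the sign, the
spins in the interior $\Lambda\supset\Lambda_{r+\ell}$ of the circuit have law
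$\mu^\pm_\Lambda$. By~\eqref{eq:relax}, every $\calF_{\Lambda_r}$-measurable $f$
satisfies
\[
\bk{f}^\omega_{\Lambda_n}=p_+\bk{f}^++p_-\bk{f}^-
+O_\beta\bigl(\normsup{f}\,\varepsilon_n\bigr).
\]
As $0\le1-p_+-p_-\le C\varepsilon_n$, and $\varepsilon_n\le n^{-\delta}$ for $n$ large,
we can take $\alpha^{n,\omega}=p_+$.

If $\xi<0$, then $f$ is an affine function of $\sigma_0$. By monotonicity and
Lemma~\ref{lem:relax},
$|\bk{\sigma_0}^\omega_{\Lambda_n}|\le\bk{\sigma_0}^++Ce^{-\kappa n}$. So
$\bk{\sigma_0}^\omega_{\Lambda_n}$ is within $Ce^{-\kappa n}$ of a convex combination of
$\bk{\sigma_0}^+$ and $\bk{\sigma_0}^-$, and the claim holds with an exponentially small
error.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AH}]
Let $\mu\in\calG_\beta$. Apply the theorem with $\xi=1/4$, and let
$\alpha_n=\int\alpha^{n,\omega}\,d\mu(\omega)$. For every local function $f$,
\[
\mu(f)=\int\bk{f}^\omega_{\Lambda_n}\,d\mu(\omega)
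=\alpha_n\bk{f}^++(1-\alpha_n)\bk{f}^-+o(1).
\]
Hence $\mu=\alpha\mu^++(1-\alpha)\mu^-$ for any limit point $\alpha$ of $(\alpha_n)$.
Conversely, $\calG_\beta$ is convex and contains $\mu^\pm$.
\end{proof}

\appendix
\section{Some tools}\label{app}

The material in this appendix is known. We prove it, except for~\eqref{eq:tail} and the
basic monotonicity and Markov properties, for which see~\cite{FV17,Gri06}.

\subsection{Contours and the random-cluster representation}\label{app:fk}

The duals of the edges meeting $\Lambda_n$ form the square grid on
$\{-n-\frac12,\dots,n+\frac12\}^2$. For a set $\gamma$ of its edges, let $\partial\gamma$
be the set of vertices of odd degree in $\gamma$, and let
$Z(A)=\sum_{\partial\gamma=A}t^{|\gamma|}$. For any set $\pi$ of edges, the bijection
$\gamma\mapsto\gamma\sd\pi$ shows that
\begin{equation}\label{eq:toggle}
Z(A\sd\partial\pi)\ge t^{|\pi|}\,Z(A).
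\end{equation}
Let $\gamma(\sigma)$ be the set of dual edges separating opposite spins. For the
configurations $\sigma$ equal to $\omega$ off $\Lambda_n$, the set
$B=\partial\gamma(\sigma)$ depends only on $\omega$. The map
$\sigma\mapsto\gamma(\sigma)$ is a bijection from these configurations onto
$\{\gamma:\partial\gamma=B\}$, and
$\mu^\omega_{\Lambda_n}(\sigma)=t^{|\gamma(\sigma)|}/Z(B)$. Taking $\sigma\equiv1$ in
$\Lambda_n$, we see that $B=\partial\pi$ for a subset $\pi$ of the outer cycle of the
grid, which has length $8n+4$.

Let $\phi$ be the free \textsf{random-cluster measure} on the grid with $q=2$ and
$p=2t/(1+t)$. It gives a set $\rho$ of edges a weight proportional to
$(2t/(1-t))^{|\rho|}2^{k(\rho)}$, where $k(\rho)$ is the number of clusters. Write
$\calC_u$ for the vertex set of the cluster of $u$. Let $\calE_A$ be the increasing event
that some $\gamma\subset\rho$ has $\partial\gamma=A$. On $\calE_A$, the number of such
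$\gamma$ is the number of even subgraphs of $\rho$, which is proportional to
$2^{|\rho|+k(\rho)}$. Since $t^{|\gamma|}$ is the probability that Bernoulli percolation
of parameter $t$ contains $\gamma$, it follows that
\begin{equation}\label{eq:fk}
Z(A)/Z(\varnothing)=\phi(\calE_A).
\end{equation}
The same count gives a coupling (compare~\cite{GJ09}). Sample $\sigma$ from
$\mu^\omega_{\Lambda_n}$, and add each edge to $\gamma(\sigma)$ independently with
probability $t$. The resulting set $\rho\supset\gamma(\sigma)$ has law
$\phi^\omega=\phi(\cdot\,|\,\calE_B)$. In particular, if $e$ is dual to $\{u,v\}$,
\begin{equation}\label{eq:density}
\phi^\omega(e\in\rho)=t+\tfrac{1-t}2
\bigl(1-\bk{\sigma_u\sigma_v}^\omega_{\Lambda_n}\bigr).
\end{equation}

The condition $\beta>\betac$ is equivalent to $p<\sqrt2/(1+\sqrt2)$, which is the
critical point for $q=2$. Below the critical point, the infinite-volume free measure
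satisfies $\phi(|\calC_u|\ge k)\le Ce^{-\kappa k}$ for all $k$. This follows
from~\cite{ABF87} and~\cite[Section~5.6]{Gri06}, and is stated in this form
in~\cite[Theorem~1.5]{Hut20}. That measure dominates the free measure $\phi_G$ on any
finite subgraph $G$ of the lattice. So, uniformly in $G$ and in its vertex $u$,
\begin{equation}\label{eq:tail}
\phi_G\bigl(e^{\kappa|\calC_u|}\bigr)\le C.
\end{equation}

\subsection{Circuits and relaxation in the pure phases}\label{app:relax}

For $k+\ell\le n$, let $\calO(k,\ell)$ be the event that
$\Lambda_{k+\ell}\setminus\Lambda_k$ contains a nearest-neighbor circuit around the
origin, none of whose edges is crossed by $\rho$. In the above coupling, $\sigma$ is
constant on such a circuit. If $\calO(k,\ell)$ fails, then by planar duality a path of
$\rho$ crosses the annulus. Hence~\eqref{eq:tail} gives
\begin{equation}\label{eq:circuit}
\phi\bigl(\calO(k,\ell)^{\mathrm c}\bigr)\le C(k+1)\,e^{-\kappa\ell}.
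\end{equation}
The following estimate goes back to~\cite{BLP81,CCS87}.

\begin{lemma}\label{lem:relax}
We have $\bk{\sigma_0}^+_{\Lambda_\ell}-\bk{\sigma_0}^+\le Ce^{-\kappa\ell}$. Moreover,
for every finite $\Lambda\supset\Lambda_{r+\ell}$ and every
$\calF_{\Lambda_r}$-measurable $f$,
\begin{equation}\label{eq:relax}
\bigl|\bk{f}^\pm_\Lambda-\bk{f}^\pm\bigr|\le C\normsup{f}\,|\Lambda_r|\,e^{-\kappa\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Take $n\ge2\ell$ and $\omega\equiv1$. A circuit of $\rho$ around $\Lambda_\ell$ passes
through $(k+\frac12,\frac12)$ for some $k\ge\ell$, and then has at least $k$ vertices.
By~\eqref{eq:tail} and~\eqref{eq:circuit}, with probability at least
$1-Ce^{-\kappa\ell}$ there is no such circuit and $\calO(\ell,\ell)$ occurs. The
monochromatic circuit given by $\calO(\ell,\ell)$ then has sign $+$, since otherwise a
circuit of $\gamma(\sigma)$ would surround it. Conditioning on the outermost $+$ circuit
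in $\Lambda_{2\ell}\setminus\Lambda_\ell$, and using monotonicity in the domain, we get
\[
\mu^+_{\Lambda_n}(\sigma_0=1)\ge
(1-Ce^{-\kappa\ell})\,\mu^+_{\Lambda_{2\ell}}(\sigma_0=1).
\]
Letting $n\to\infty$ proves the first claim. In a monotone coupling of $\mu^+_\Lambda$
and $\mu^+$, the spins at $x\in\Lambda_r$ differ with probability
$\frac12(\bk{\sigma_x}^+_\Lambda-\bk{\sigma_x}^+)\le Ce^{-\kappa\ell}$, because
$x+\Lambda_\ell\subset\Lambda$. A union bound and spin-flip symmetry
give~\eqref{eq:relax}.
\end{proof}

\subsection{The Green function of the killed random walk}

The exponent $1/2$ in Theorem~\ref{thm:main} comes from the next lemma, which concerns
only the simple random walk. Much finer asymptotics are classical~\cite{NS66}.

\begin{lemma}\label{lem:green}
For $m\ge1$ and $x,y\in\Lambda_{2m}\setminus\Lambda_m$, we have
$g(x)\,g(y)\le Cm^{-1/2}\,g(x-y)$.
\end{lemma}

\begin{proof}
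Let $M(\theta)=\frac\lambda2(\cosh\theta_1+\cosh\theta_2)$. As $\lambda<1$, the set
$\{M\le1\}$ is a compact, convex, symmetric neighborhood of $0$. So
$\tau(x)=\max\{\theta\cdot x:M(\theta)\le1\}$ is a norm. We claim that
\begin{equation}\label{eq:green}
\kappa\le(1+|x|)^{1/2}\,e^{\tau(x)}\,g(x)\le C\qquad\text{for all }x\in\bbZ^2.
\end{equation}
This suffices, since it implies
$g(x)g(y)\le Cm^{-1}e^{-\tau(x-y)}\le Cm^{-1/2}g(x-y)$.

To prove~\eqref{eq:green}, we may assume that $|x|$ is large. Let $\theta$ attain the
maximum defining $\tau(x)$, and let $v=\nabla M(\theta)$. Then $M(\theta)=1$ and $x=Nv$
for some real $N>0$. By compactness $\kappa\le|v|\le C$, so $N$ is comparable to $|x|$.
Let $\bbP_\theta$ be the law of the walk that makes each unit step $e$ with probability
$\frac\lambda4e^{\theta\cdot e}$. Its drift is $v$, and
\[
e^{\tau(x)}g(x)=\sum_{k\ge1}\bbP_\theta(Y_k=x).
\]
The sum and the difference of the two coordinates of this walk are independent $\pm1$
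walks, with step probabilities bounded away from $0$ and $1$. Hence
$\bbP_\theta(Y_k=x)$ is a product of two binomial probabilities. As
$|x-kv|=|N-k|\,|v|$, Stirling's formula gives
\begin{align*}
\bbP_\theta(Y_k=x)&\le Ck^{-1}e^{-\kappa(k-N)^2/k}&&\text{for all }k\ge1,\\
\bbP_\theta(Y_k=x)&\ge\kappa N^{-1}
 &&\text{if }|k-N|\le\sqrt N\text{ and }k\equiv x_1+x_2\ (\mathrm{mod}\ 2).
\end{align*}
Summing over $k$, we find that $e^{\tau(x)}g(x)$ is comparable to $N^{-1/2}$.
\end{proof}

\end{document}
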